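\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setting}[equation]{Setting}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\sho}{\mathcal O}
\newcommand{\shd}{\mathcal D}
\newcommand{\she}{\mathcal E}
\newcommand{\shh}{\mathcal H}
\newcommand{\shi}{\mathcal I}
\newcommand{\shm}{\mathcal M}
\newcommand{\shn}{\mathcal N}
\newcommand{\DXS}{\shd_{X/S}}
\newcommand{\DYP}{\shd_{Y/P}}
\newcommand{\pOS}{p^{-1}\sho_S}
\newcommand{\pOP}{p^{-1}\sho_P}
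\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rhol}{\mathrm{rhol}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\Rhom}{R\mathcal H\mathit{om}}
\newcommand{\Dq}{{}_{\scriptscriptstyle\mathrm D}q}
\newcommand{\Dgam}{{}_{\scriptscriptstyle\mathrm D}\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\moins}{\smallsetminus}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Riemann-Hilbert correspondence with moving singularities]{Relative regular Riemann-Hilbert correspondence with moving singularities}
\author{Claude}
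\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 32C38, 32S15, 32S40, 32S60}
\keywords{Relative $\shd$-module, regularity, confluence, equisingularity, vanishing cycles}

\begin{abstract}
We study regular holonomic modules over the ring of relative differential operators of an arbitrary smooth morphism of complex spaces. Their singularities may move and collide, and the base may be singular or non reduced. We show that the de~Rham functor is fully faithful on these modules, although not on their complexes. For complexes adapted to a relative stratification, we show that the Riemann-Hilbert correspondence holds if and only if the stratification has no vanishing cycles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p:X\to S$ be a smooth morphism of complex spaces, of relative dimension $n$. A coherent module $\shm$ over the ring $\DXS$ of relative differential operators is a holomorphic family of differential systems $\shm(s)=\shm/\fm_s\shm$ on the fibers $X_s$. This article asks how much of the family is recorded by its de~Rham complex
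\[
\DR\shm=\Omega^{n+\bullet}_{X/S}\otimes_{\sho_X}\shm\ \in\ \Db(\pOS).
\]
We call $\shm$ \emph{holonomic} if every fiber over $S$ of its characteristic variety $\Char\shm\subset T^*(X/S)$ is isotropic, and \emph{regular holonomic} if in addition every $\shm(s)$ is regular.

Fiorot, Monteiro Fernandes and Sabbah \cite[Th.\,2]{FMS2} have proved a Riemann-Hilbert correspondence for such modules under three assumptions: $S$ is a manifold, $X$ is a product $X_o\times S$, and $\Char\shm\subset\Lambda\times S$ for a Lagrangian $\Lambda\subset T^*X_o$ which does not depend on the parameter. The following families lie outside that framework.
\begin{enumerate}
\item Families parametrized by a representation variety of a fundamental group. The base is usually singular, and can be non reduced.
\item Families of regular connections whose polar set moves. Even locally, the polar set cannot always be made constant: the four lines $xy(x-y)(x-sy)=0$, $s\neq0,1$, have a varying cross-ratio.
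\item Confluent families, such as the module generated by $x^a(x-s)^b$ near $s=0$.
\end{enumerate}
The first result applies to all of them.

\begin{theoremintro}[Full faithfulness]\label{th:ff}
Let $p:X\to S$ be any smooth morphism of complex spaces, and let $\shm,\shn$ be regular holonomic $\DXS$-modules. Then the map
\[
\Hom_{\DXS}(\shm,\shn)\longrightarrow\Hom_{\Db(\pOS)}(\DR\shm,\DR\shn)
\]
is bijective.
\end{theoremintro}

One would like to have the same statement for complexes. It is false as soon as two points collide on a line (Proposition \ref{prop:collision}), so the derived correspondence requires a condition on the singularities. The second result identifies this condition.

A \emph{relative stratification} $\Sigma$ is a filtration $\varnothing=\Sigma_{-1}\subset\Sigma_0\subset\dots\subset\Sigma_n=X$ by closed analytic subsets, such that $Z_d:=\Sigma_d\moins\Sigma_{d-1}$ is smooth of relative dimension $d$ over $S_\red$, and such that the connected components of the sets $Z_d\cap X_s$ form a Whitney stratification of $X_s$ for each $s$. Let $\Lambda_\Sigma\subset T^*(X/S)$ be the union of the relative conormal bundles of the $Z_d$. A \emph{coherent $S$-local system} on $Z_d$ is a sheaf locally isomorphic to $p^{-1}G$ for some coherent $\sho_S$-module~$G$. We consider the two full triangulated subcategories
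\begin{itemize}
\item $\Db_{\rhol,\Sigma}(\DXS)$, consisting of complexes with regular holonomic cohomology and characteristic variety contained in $\Lambda_\Sigma$,
\item $\Db_\Sigma(\pOS)$, consisting of complexes whose cohomology sheaves restrict to coherent $S$-local systems on each $Z_d$.
\end{itemize}
For $S'\to S$ we set $X_{S'}=X\times_SS'$. A sheaf of $\C$-vector spaces on an open subset of $X_{S'}$ is \emph{$\Sigma$-constructible} if it is locally constant of finite rank on the preimage of each $Z_d$.

\begin{definition}
The relative stratification $\Sigma$ is \emph{equisingular} if, for each holomorphic map $\Delta\to S$ from a disc and each $\Sigma$-constructible sheaf $F$ on an open subset of $X_\Delta$, the complex of vanishing cycles of $F$ with respect to $X_\Delta\to\Delta$ is zero.
\end{definition}

\begin{theoremintro}[Range of the relative Riemann-Hilbert correspondence]\label{th:RH}
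Let $p:X\to S$ be a smooth morphism of complex spaces with a relative stratification $\Sigma$. The following conditions are equivalent.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item\label{a} $\Sigma$ is equisingular.
\item\label{b} On every open subset of $X$, the de~Rham functor induces an equivalence
\[
\DR:\Db_{\rhol,\Sigma}(\DXS)\xrightarrow{\ \sim\ }\Db_\Sigma(\pOS).
\]
\item\label{c} Condition \eqref{b} holds after every base change $S'\to S$.
\item\label{d} On every open subset of $X$, each object of $\Db_\Sigma(\pOS)$ is locally the de~Rham complex of a bounded complex with holonomic cohomology.
\end{enumerate}
\end{theoremintro}

A relative stratification which is locally topologically trivial over $S$ is equisingular. For a product stratification, Theorem \ref{th:RH} thus extends the correspondence of \cite{FMS2} to an arbitrary complex space of parameters. By Thom's isotopy lemma, it also applies to Whitney stratifications whose strata are submersive over a manifold $S$. The Whitney conditions on the total space are not needed, so that the family of Brian\c con and Speder \cite{BS} is covered as well. On the other hand, the relative stratification defined by the curves $y^2=x^2(x+s)$ and their singular points is not equisingular, and the correspondence fails for it.

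Theorem \ref{th:ff} is proved by assembling the morphisms which the absolute correspondence provides on the fibers. A finite projection and Baire's theorem show that they depend meromorphically on~$s$, and a uniqueness statement of microlocal nature shows that there are no poles. For Theorem~\ref{th:RH}, we separate the two roles of the parameter, which moves the singularities and also varies the monodromy. A Lefschetz argument shows that a relative local system on a stratum is, up to extensions, the restriction to the graph of $p$ of a family on $X\times S$ whose singularities are fixed. The theorem of \cite{FMS2} applies to the latter family, and equisingularity makes the graph non-characteristic after a resolution of the base. Thus the proof of Theorem \ref{th:RH} uses the main theorems of \cite{FMS2}, while that of Theorem \ref{th:ff} does not. In the presence of collisions, we do not obtain a description of the essential image of the functor in Theorem \ref{th:ff}.

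\subsubsection*{Comparison with earlier work}
\begin{enumerate}
\item The case where $S$ is a point is due to Kashiwara \cite{Ka84} and Mebkhout \cite{Me}, and that of $\sho_X$-coherent modules to Deligne \cite[Th.\,I.2.23]{De}. Both are used below.
\item The theory with fixed singularities was founded by Monteiro Fernandes and Sabbah \cite{MFS1,MFS2}, from whom we borrow the use of Nakayama's lemma to reduce to the absolute case. The equivalence was proved in \cite{FMS1} over a curve and in \cite{FMS2} over a manifold, and the t-structures were studied in \cite{FM}. The introduction of \cite{FMS2} suggests that singular bases should be possible. The related works \cite{Wu} and \cite{MF} also keep a smooth base and fixed singularities, and \cite{DGS} deals with one formal parameter.
\item Equisingularity is a form of universal local acyclicity. This notion, and the idea of testing perversity on the fibers, play a central role in the work of Hansen and Scholze \cite{HS} on \'etale sheaves. The passage from $X$ to $X\times S$ is a form of isomonodromic deformation.
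\end{enumerate}

\subsubsection*{Organization of the paper}
Section \ref{sec:2} contains the finiteness and exactness properties of holonomic modules. Theorem \ref{th:ff} and the counterexample for complexes are in Section \ref{sec:3}. In Section~\ref{sec:4} we study equisingular stratifications and attach regular holonomic complexes to local systems on their strata. Theorem \ref{th:RH} is proved in Section \ref{sec:5}.

\section{Relative holonomic modules and their Morse sheaves}\label{sec:2}

\subsection{Restriction to the fibers}

\begin{setting}\label{set:local}
For local questions we take $X=U\times S$, where $U$ is open in $\C^n$ and $S$ is a closed subspace, with ideal $\shi_S$, of an open set $P\subset\C^m$. We set $Y=U\times P$ and $o=(0,s_o)$, and we shrink $U$ and $P$ whenever needed. In particular, the coherent modules under consideration have good filtrations. A $\DXS$-module is a $\DYP$-module killed by $\shi_S$, and $\Char\shm$, $\DR\shm$ and $\shm(s)$ are the same from both points of view. The duality $\bD$, the derived fiber $Li_s^*$ and the functor $\Sol=\Rhom_{\DYP}(\,\cdot\,,\sho_Y)$ are always taken over $P$. Duality preserves characteristic varieties and commutes with $Li^*_s$, and $\DR\bD\shm\simeq\Sol\shm[n]$.
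\end{setting}

Direct images of good modules by maps which are proper on the support, as well as non-characteristic inverse images, are coherent, with the usual bound on the characteristic variety. This holds for maps over $P$ and, in the case of direct images, also for proper maps between smooth bases. It follows from \cite[Th.\,4.7, 4.25 \& 4.27]{Ka03} by the faithfully flat extension $\DYP\subset\shd_Y$.

A coherent $\DXS$-module is locally the union of an increasing sequence of coherent $\sho_X$-modules, and any $\DXS$-submodule with the same property is coherent. A property is said to hold for \emph{very general} $s$ if it holds outside a meagre set. Frisch's theorem \cite{Fr} has the following consequence: if $T\subset S$ is reduced and $\she$ is the union of an increasing sequence of coherent $\sho_{U\times T}$-modules, then
\begin{equation}\label{eq:frisch}
\text{$\she$ is $\sho_T$-flat along $X_s$ for very general $s\in T$.}
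\end{equation}

The next lemma is a variant of \cite[Prop.\,3.2]{FMS2}. It shows in particular that our notion of regularity agrees with the one used there.

\begin{lemma}\label{lem:AR}
Fix $s\in S$. Let $\mathcal C$ be the category of regular holonomic $\shd_{X_s}$-modules, or that of coherent $\shd_{X_s}$-modules with characteristic variety in a given closed set.
\begin{enumerate}
\item The class of coherent modules $\shm$ such that $\shm(s)\in\mathcal C$ is stable by extensions and coherent subquotients.
\item For $\shm\in\Db_\coh(\DYP)$, all the $(\shh^j\shm)(s)$ lie in $\mathcal C$ if and only if all the $\shh^jLi_s^*\shm$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
Extensions and quotients are clear. If $\shm(s)\in\mathcal C$, then $\shm/\fm_s^k\shm\in\mathcal C$ for all $k$. For a coherent submodule $\shm'$, the Artin-Rees lemma for centrally generated ideals gives, locally, $\shm'\cap\fm_s^k\shm\subset\fm_s\shm'$ for large $k$. Hence $\shm'(s)$ is a subquotient of $\shm/\fm_s^k\shm$, which proves~(1). The Tor modules of a module $\shm$ with the residue field at $s$ are subquotients of finite sums of copies of $\shm$, and are killed by $\fm_s$. This gives the direct implication in (2). The converse follows by induction on the amplitude, because $\shh^jLi_s^*\shm=(\shh^j\shm)(s)$ in the top degree~$j$ of $\shm$.
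\end{proof}

The de~Rham functor induces a comparison morphism
\[
\kappa_{\shm,\shn}:\Rhom_{\DXS}(\shm,\shn)\longrightarrow\Rhom_{\pOS}(\DR\shm,\DR\shn).
\]
A complex of $\pOS$-modules has \emph{finite stalks} if the stalks of its cohomology sheaves at each point $(x,s)$ are finitely generated over $\sho_{S,s}$. Over a manifold, Nakayama's lemma shows that a morphism between complexes with finite stalks is an isomorphism as soon as all its derived fibers are.

\begin{lemma}\label{lem:fiber}
Let $\shm,\shn\in\Db_\rhol(\DXS)$. Then $\kappa_{\shm,\shn}$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\shn$ is the direct image of a complex of $\shd_{X_s}$-modules;
\item $S$ is a manifold, and the source and the target of $\kappa_{\shm,\shn}$ have finite stalks.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), adjunction identifies $\kappa_{\shm,\shn}$ with the comparison morphism on $X_s$ for $\C\otimes^L_{\sho_{S,s}}\shm$ and $\shn$. The first complex is bounded above, and its cohomology is regular holonomic by Lemma \ref{lem:AR}(1). The absolute correspondence applies to its truncations, which suffices. In case (2), the derived fiber of $\kappa_{\shm,\shn}$ at $s$ is $\kappa_{\shm,Li_s^*\shn}$, since $\C$ is a perfect $\sho_{S,s}$-module. We conclude by (1).
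\end{proof}

\subsection{Morse sheaves}\label{subsec:morse}
For a complex of sheaves $F$ on $Y$, we denote by $F_s$ its sheaf-theoretic restriction to $U\times\{s\}$. For a closed conic set $\Lambda\subset T^*U\times P$, we denote by $\Lambda_s$ its fiber at $s$ and by $\wt\Lambda$ its preimage in $T^*Y$. We will use four results on the microsupport.
\begin{enumerate}
\item[(M1)] For a coherent $\DYP$-module $\shm$ with characteristic variety $\Lambda$, we have $\MS(\Sol\shm)=\wt\Lambda$. This is \cite[Th.\,11.3.3]{KS} for $\shd_Y\otimes_{\DYP}\shm$. Hence $\Sol\shm$ and $\DR\shm$ have microsupport in $\wt\Lambda$ for any coherent complex with $\Char\shm\subset\Lambda$.
\item[(M2)] If $\MS(F)\subset\wt\Lambda$, then $\MS(F_s)\subset\Lambda_s$ \cite[Cor.\,6.4.4]{KS}.
\item[(M3)] The microsupport of a direct sum or of a product lies in the closure of the union of the microsupports. See \cite[Ex.\,V.7]{KS} and the criteria \cite[Lem.\,3.2 \& 3.3]{GV}, which apply to families of any cardinality.
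\item[(M4)] Let $\shm\in\Db_\coh(\DYP)$ have good cohomology, and let $K$ be an $\mathbb R$-constructible sheaf on $U$ with compact support. If $\MS(K)\cap(\Char\shm)_s$ lies in the zero section, then $Rp_*(K\otimes\DR\shm)$ has $\sho_P$-coherent cohomology near $s$. This is the finiteness theorem for relative elliptic pairs \cite[Th.\,4.2]{ScSc}.
\end{enumerate}

Assume now that $\Lambda$ is analytic with isotropic fibers. For each $s$, choose a Whitney stratification of $U$ whose conormal variety $\Lambda'_s$ contains $\Lambda_s$. If $\MS(F)\subset\wt\Lambda$, then $F_s$ is locally constant on the strata, by (M2). The middle perverse t-structure is defined for such complexes, over any ring and without finiteness condition \cite[\S2.1]{BBD}.

Let $f$ be a holomorphic function vanishing at a point $x$, such that the graph of $df$ meets $\Lambda'_s$ transversally at a smooth point above $x$. Let $B$ be a small closed ball centered at $x$, and let $\epsilon>0$ be much smaller than its radius. We call $K=\C_{B\cap\{\re f>-\epsilon\}}$ a \emph{Morse kernel at $s$}, and
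\[
\mu_K(F)=Rp_*(K\otimes F)
\]
the corresponding \emph{Morse sheaf}. The hypersurfaces $\partial B$ and $\{\re f=-\epsilon\}$, and their intersection, are transverse to the strata. Thus $\MS(K)\cap\Lambda_t$ lies in the zero section for $t=s$, hence for $t$ near~$s$. The stalk $\mu_K(F)_s$ is the \emph{Morse group} $(R\Gamma_{\{\re f\geq0\}}F_s)_x$. Morse groups are t-exact for the perverse t-structure, and $\MS(F_s)$ is the union of the closures of the conormal bundles of those strata whose Morse group is nonzero (see \cite[\S10.3]{KS} and \cite{Sch}). In particular, Morse groups detect the vanishing of a perverse sheaf and of a morphism of perverse sheaves.

\begin{lemma}\label{lem:morse}
Let $\shm\in\Db_\hol(\DYP)$ with $\Char\shm\subset\Lambda$.
\begin{enumerate}
\item The complexes $\DR\shm$ and $\Sol\shm$ have finite stalks.
\item If $\shm$ is a module and $K$ is a Morse kernel at $s$, then $\mu_K(\DR\shm)$ is, near $s$, a coherent sheaf placed in degree zero. In particular $(\DR\shm)_s$ is perverse.
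\item $\Char\shm$ is the closure of $\bigcup_s\Char(Li_s^*\shm)\times\{s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stalk of $F=\DR\shm$ at $(x,s)$ is $R\Gamma(B;F_s)$ for a small closed ball $B$ centered at~$x$. We apply (M4) to $K=\C_B$, and we use duality for $\Sol\shm$.

(2) Coherence follows from (M4). It is therefore enough to show that the Morse group $\mu(\shm):=\mu_K(\DR\shm)_s$ lies in degree zero. Let $t_1,\dots,t_m$ be coordinates on $P$ centered at $s$. We treat the modules killed by $t_1,\dots,t_k$, by descending induction on $k$. For $k=m$ this is the perversity of the de~Rham complex of a holonomic $\shd_U$-module. Let $\shm$ be killed by $t_1,\dots,t_{k-1}$. Its $t_k$-power torsion is locally a finite extension of modules killed by $t_1,\dots,t_k$, so we may assume that $t_k$ is injective on $\shm$. For $j\neq0$ we then have
\[
H^j\mu(\shm)/t_kH^j\mu(\shm)\subset H^j\mu(\shm/t_k\shm)=0,
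\]
and $H^j\mu(\shm)=0$ by Nakayama's lemma.

(3) By Lemma \ref{lem:AR} we may assume that $\shm$ is a module. The closure $\Lambda''$ in the statement is contained in $\Char\shm$. Set $F=\Sol\shm$. The Morse groups of $F_s$ have finitely generated cohomology and $Li_s^*F=\Sol Li_s^*\shm$, so Nakayama's lemma gives $\MS(F_s)\subset\Lambda''_s$. Let $(x,\xi,s)\notin\Lambda''$. By (M3), $(x,\xi)\notin\MS(\bigoplus_{t\in V}F_t)$ for some neighborhood $V$ of $s$. Hence the criterion \cite[Prop.\,5.1.1(3)]{KS} at $(x,\xi)$ is satisfied by all the $F_t$, $t\in V$, with the same convex cone $C$, the same half-space and the same neighborhood of $x$. This is exactly the criterion for $F$ at $(x,s;\xi,0)$ with the cone $C\times\{0\}$. By (M1), $(x,\xi,s)\notin\Char\shm$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $\shm\in\Db_\hol(\DYP)$. Then $\shh^j\shm$ vanishes on an open set if and only if the $j$-th perverse cohomology of every $(\DR\shm)_s$ vanishes there. The functor $\DR$ is faithful on holonomic modules.
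\end{corollary}

\begin{proof}
By Lemma \ref{lem:morse}(2), the functors $\shm\mapsto(\DR\shm)_s$ from holonomic modules to perverse sheaves are exact. If they all vanish on $\shm$, then every $Li_s^*\shm$ is zero, and $\shm=0$ by Lemma~\ref{lem:morse}(3). Both assertions follow.
\end{proof}

\section{Full faithfulness of the de~Rham functor}\label{sec:3}

\subsection{Detecting morphisms on the fibers}

\begin{proposition}\label{prop:unique}
Let $\shm,\shn$ be holonomic $\DXS$-modules and let $\varphi:\DR\shm\to\DR\shn$ be a morphism in $\Db(\pOS)$.
\begin{enumerate}
\item The complex $\Rhom_{\pOS}(\DR\shm,\DR\shn)$ has no cohomology in negative degrees.
\item If the restriction $\varphi_s$ is zero for all $s\in S$, then $\varphi=0$.
\item Assume that $\shn$ is killed by the ideal of a reduced subspace $T\subset S$ and has no $\sho_T$-torsion. If the composition of $\varphi$ with $\DR\shn\to\DR\shn(s)$ is zero for very general $s\in T$, then $\varphi=0$.
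\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) is local, and it implies that (2) and (3) are local. We use Setting \ref{set:local}, with $\Lambda=\Char\shm\cup\Char\shn$ and $F=\DR\shm$. For each $s\in S$, fix one Morse kernel at $s$ for each stratum. Let $\mathsf P$ be the class of those $G\in\Db(\pOS)$ with $\MS(G)\subset\wt\Lambda$ such that, for each $s$ and each chosen kernel $K$ at $s$, the complex $\mu_K(G)$ lies in degree zero in a neighborhood of $s$. It contains $\DR\shn$. If $G\in\mathsf P$, each $G_s$ is perverse, so $G$ lies in degrees $[-n,0]$.

We perform Godement's construction in the direction of $S$. Let $e:\bigsqcup_{s\in S}X_s\to X$ be the natural map from the topological sum of the fibers. For $G\in\mathsf P$, consider a distinguished triangle
\[
G\longrightarrow G':=Re_*e^{-1}G=\textstyle\prod_{t\in S}i_{t*}G_t\longrightarrow G''\xrightarrow{+1}.
\]
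We claim that $G''\in\mathsf P$. The complex $G'$ is bounded because $U$ has finite cohomological dimension, and $\MS(G')\subset\wt\Lambda$ by (M2) and (M3). Let $K$ be a chosen kernel at $s$, and set $K^\vee=\Rhom(K,\C_U)$. Near $s$, on complexes with microsupport in $\wt\Lambda$, we have $\mu_K\simeq Rp_*\Rhom(K^\vee,\,\cdot\,)$ by \cite[Prop.\,5.4.14]{KS}. So $\mu_K$ commutes there with the above product. It follows that, near $s$, $\mu_K(G)\to\mu_K(G')$ is the embedding of the sheaf $\mu_K(G)$ in the product of its stalks. Its cone lies in degree zero, as claimed.

We now use the exact sequence
\[
\Hom(F,G''[j-1])\longrightarrow\Hom(F,G[j])\longrightarrow\textstyle\prod_t\Hom(F_t,G_t[j]).
\]
For $j<0$ the last term vanishes by perversity. For $j<-n$ the middle term vanishes for every $G\in\mathsf P$, for degree reasons. By increasing induction on $j$, it vanishes for all $j<0$ and all $G\in\mathsf P$. The second map is then injective for $j=0$. This proves (1) and (2).

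For (3), let $K$ be a Morse kernel at $s\in T$. The Morse group at $s$ is an exact functor of $\shn$, so the coherent $\sho_T$-module $E=\mu_K(\DR\shn)$ is torsion-free at $s$, hence near $s$. For very general $t\in T$ near $s$, \eqref{eq:frisch} and the projection formula give $H^0(U;K\otimes\DR\shn(t))=E/\fm_tE$. By assumption, the image of $\mu_K(\varphi)$ thus lies in $\fm_tE$ for a dense set of points $t$, and is therefore zero. Hence $\varphi_s=0$, and (2) applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:ff}}\label{subsec:ff}
Injectivity is part of Corollary \ref{cor:exact}. By Proposition \ref{prop:unique}(1), both sides are global sections of sheaves, so we may work with germs at $o$. Let us say that a regular holonomic germ $\shn$ satisfies $(*)$ if, for every regular holonomic germ $\shm$, each morphism $\varphi:\DR\shm\to\DR\shn$ is of the form $\DR(u)$.

\subsubsection*{Step 1: Stability by extensions}
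Let $0\to\shn'\xrightarrow{a}\shn\xrightarrow{b}\shn''\to0$ be exact, where $\shn'$ and $\shn''$ satisfy $(*)$. Write $\DR(b)\circ\varphi=\DR(u'')$, and let $\shm'=\shm\times_{\shn''}\shn$, with projections $r_1$ and $r_2$. The morphism $\varphi\circ\DR(r_1)-\DR(r_2)$ is killed by $\DR(b)$, so it lifts to $\DR\shn'$, and the lifting is some $\DR(u')$. Thus $\varphi\circ\DR(r_1)=\DR(w)$ with $w=r_2+au'$. By faithfulness, $w$ vanishes on $\ker r_1\simeq\shn'$, so $w=ur_1$ for some $u:\shm\to\shn$. Then $\varphi-\DR(u)$ factors through a morphism $\DR\shn'[1]\to\DR\shn$, which is zero by Proposition \ref{prop:unique}(1). Hence $\shn$ satisfies $(*)$.

Since the stalk $\shn_o$ is Noetherian, it is now enough to find in each $\shn\neq0$ a nonzero submodule satisfying $(*)$.

\subsubsection*{Step 2: A finite projection}
Choose $0\neq v\in\shn_o$ whose annihilator $\fp\subset\sho_{X,o}$ is maximal among annihilators, hence prime, and replace $\shn$ with $\DXS\,v$. Its support is the irreducible germ $Z$ defined by $\fp$. Each element of $\shn_o$ is killed by a power of $\fp$, so by maximality the elements outside $\fp$ act injectively on $\shn_o$. The sections with support of dimension $<\dim Z$ form a coherent submodule of $\shn$ which vanishes at $o$. After shrinking, this submodule is zero and $Z$ has pure dimension.

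Let $d=\dim_o(Z\cap X_{s_o})$. Choose linear coordinates $x=(x',x'')\in\C^d\times\C^{n-d}$ and a polydisc $U=U'\times U''$ such that the projection $q:X\to U'\times S$ is finite on $Z$, with $o$ the only point of $Z$ above $q(o)$. For a holonomic module $\she$ supported on $Z$, the direct image $\Dq_*\she$ is holonomic and $\DR\Dq_*\she=Rq_*\DR\she$. We set
\[
q_+\she=\shh^0\Dq_*\she=q_*\bigl(\she/\textstyle\sum_i\partial_{x''_i}\she\bigr),
\]
and we denote by $[w]$ the class in $q_+\she$ of a section $w$. We have $(q_+\she)(s)=q_+(\she(s))$. By holonomicity, there is a function $g$ with $g(\cdot,s_o)\not\equiv0$ such that $\Char\Dq_*\she$ lies in the zero section outside $\{g=0\}$. There, the cohomology of $\Dq_*\she$ is $\sho$-coherent, and corresponds to coherent $S$-local systems by \cite[Th.\,I.2.23]{De}.

The support of $q_+\shn$ is $q(Z)$. Indeed, $\Supp q_+\shn(s)=q(\Supp\shn(s))$ by the absolute theory, and $\bigcup_s\Supp\shn(s)$ is dense in $Z$ by Lemma \ref{lem:morse}(3). Near a general point of $U'\times\{s_o\}$, the set $q(Z)$ is thus the support of a coherent $S$-local system, so it coincides with $U'\times T$ for a reduced germ $(T,s_o)$. By analytic continuation $U'\times T\subset q(Z)$. Both have the same dimension and $q(Z)$ is irreducible at $q(o)$. Therefore $q(Z)=U'\times T$ as germs, and $T$ is irreducible. We always choose irreducible representatives of $T$.

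It follows that $\shi_T\subset\fp$, so $\shi_T\shn=0$, and that the non-zero-divisors of $\sho_{U'\times T}$ act injectively on~$\shn$. In particular Proposition \ref{prop:unique}(3) applies to $\shn$. We shall show that $\shn$ satisfies $(*)$. Let $\varphi:\DR\shm\to\DR\shn$ be given. By Lemma \ref{lem:fiber}(1), its composition with $\DR\shn\to\DR\shn(s)$ comes from a unique morphism
\[
u_s:\shm\longrightarrow\shn(s).
\]
In the remaining steps, $s$ denotes a very general point of $T$.

\subsubsection*{Step 3: Reduction to the case where $\shm$ is supported on $Z$ and killed by $\shi_T$}
Let $(m_i)$ be a finite system of generators of $\shm$, and set $\shm_k=\shi_T\shm+\sum_i\DXS\,\fp^km_i$. The characteristic variety of $\shm/\shi_T\shm$ has dimension $\leq n+\dim T$, and finitely many components over a relatively compact neighborhood of $o$. The multiplicities of $\shm_k/\shi_T\shm$ along the components of dimension $n+\dim T$ decrease with $k$, so they are constant for $k\geq k_o$. For such $k$ we have $\dim\Char(\shm_{k_o}/\shm_k)<n+\dim T$. The very general fiber of this variety has dimension $<n$, and Bernstein's inequality gives $(\shm_{k_o}/\shm_k)(s)=0$ for all $k\geq k_o$.

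Near any point, $u_s$ kills $\shm_k$ for large $k$, because $\shn(s)$ is supported on $Z$. Hence $u_s$ kills $\shm_{k_o}$. By Proposition \ref{prop:unique}(3), $\varphi$ vanishes on $\DR\shm_{k_o}$, so it factors through $\DR(\shm/\shm_{k_o})$. We replace $\shm$ with this quotient.

\subsubsection*{Step 4: The families $[u_s(m)]$ are meromorphic}
Let $A$ be the local ring of $U'\times T$ at $q(o)$ and let $\Bbbk$ be its field of fractions. For $\she=\shm$, $\shn$ or $q_+\shn$, we denote by $\she_\Bbbk$ the tensor product over $A$ of its stalk with $\Bbbk$. A family of sections $v_s$ of $\she(s)$ is \emph{meromorphic}, and is \emph{represented by} $w/h\in\she_\Bbbk$, if $v_s=w(s)/h$ outside $\{h=0\}$, on a neighborhood of the base point which does not depend on $s$. Here $w$ is a germ of section of $\she$ and $0\neq h\in A$; we allow both to be multiplied by a nonzero element of $A$.

Choose $g$ as in Step 2 for both $\shm$ and $\shn$. Outside $\{g=0\}$, $\shh^{-d}Rq_*\varphi$ is a morphism between the sheaves of horizontal sections of $q_+\shm$ and $q_+\shn$. It defines there a morphism $\psi:q_+\shm\to q_+\shn$, which induces $q_+(u_s)$ modulo $\fm_s$ by functoriality. Let $\she_0\subset q_+\shn$ be a coherent $\sho_{U'\times T}$-submodule which coincides with $q_+\shn$ outside $\{g=0\}$, for instance a high step of a good filtration. Let $m\in\shm_o$ and let $\lambda:\she_0\to\sho_{U'\times T}$ be a linear form. The function $f=\lambda(\psi[m])$ is holomorphic outside $\{g=0\}$. The section $[u_s(m)]$ is defined across $\{g=0\}$, and its product with a power of $g$ lifts locally to $\she_0$. Hence $f(\cdot,s)$ is meromorphic.

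We claim that $g^kf$ is holomorphic for some $k$. If $d=0$, then $g$ is a unit. Otherwise we may assume that $g$ is a Weierstrass polynomial in $x_1$ with roots in $\{|x_1|<r\}$. Let $T_k$ be the set of points of $T$ at which the integrals
\[
\oint_{|x_1|=r}x_1^jg^kf\,dx_1\qquad(j\geq0)
\]
vanish identically in $x_2,\dots,x_d$. It is a closed analytic subset, and each very general point lies in some $T_k$. By Baire's theorem and irreducibility, $T_k=T$ for some $k$. The Cauchy integral of $g^kf$ over $\{|x_1|=r\}$ then provides the required extension.

Letting $\lambda$ run through a basis of the dual of $(q_+\shn)_\Bbbk$, we conclude that the family $[u_s(m)]$ is meromorphic.

\subsubsection*{Step 5: The families $u_s(m)$ are meromorphic}
By Weierstrass division, $\fp$ is generated modulo $\shi_T$ by polynomials in $A[x'']$, which generate a maximal ideal of $\Bbbk[x'']$. The modules $\shm_\Bbbk$ and $\shn_\Bbbk$ over the Weyl algebra $\Bbbk\langle x'',\partial_{x''}\rangle$ are supported at this maximal ideal. By Kashiwara's lemma, applied over an algebraic closure of $\Bbbk$, such a module $H$ is generated by the subspace $H[\fp]$ of elements killed by $\fp$, and $H[\fp]\to H/\sum_i\partial_{x''_i}H$ is bijective.

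Let $m\in\shm_o$ be killed by $\fp$, and let $w\in\shn_\Bbbk[\fp]$ be such that $[w]$ represents the family $[u_s(m)]$. Outside a hypersurface of $U'\times T$, the map $q:Z\to U'\times T$ is \'etale, so $\fp$ generates the ideal of the submanifold $Z\cap X_s$. There, $w(s)-u_s(m)$ is killed by this ideal and its class in $q_+\shn(s)$ is zero. It vanishes, again by Kashiwara's lemma. Thus the family $u_s(m)$ is meromorphic. The set of $m\in\shm_o$ for which the latter conclusion holds is a submodule, and it contains $m$ as soon as it contains $am$ for some $0\neq a\in A$. It is therefore equal to $\shm_o$.

The element of $\shn_\Bbbk$ representing a family is unique. Indeed, a nonzero $w\in\shn_o$ has support $Z$, and \eqref{eq:frisch} applied to $\shn/\sho_Xw$ shows that $w(s)$ has support $Z\cap X_s$. We have thus defined a linear map $\shm_o\to\shn_\Bbbk$ over the stalk of $\DXS$. As $\shm$ is finitely presented, it comes from a morphism $u:\shm\to\shn[1/h]$, with $0\neq h\in A$, which induces $u_s$ outside $\{h=0\}$.

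\subsubsection*{Step 6: There are no poles}
The submodule $\shn'=\shn+u(\shm)$ of $\shn[1/h]$ is a coherent quotient of $\shn\oplus\shm$, so it is holonomic. It has no $\sho_T$-torsion. By \eqref{eq:frisch} applied to $\shn'/h\shn'$, the function $h$ acts injectively on $\shn'(s)$. The two morphisms $\shm\to\shn'(s)$ induced by $u$ and $u_s$ agree outside $\{h=0\}$, hence everywhere. By Proposition \ref{prop:unique}(3), $\DR(u)$ is the composition of $\varphi$ with $\DR\shn\to\DR\shn'$. Therefore $\DR$ kills the surjection $\shm\to\shn'/\shn$. By faithfulness $\shn'=\shn$, and $\varphi=\DR(u)$.\qed

\subsection{A counterexample for complexes}

\begin{proposition}\label{prop:collision}
Let $S=\C$, $X=\C\times S$, $\shm=\DXS/\DXS\,x$ and $\shn=\DXS/\DXS(x-s)$. These modules are regular holonomic, and there are $\sho(S)$-linear isomorphisms
\[
\Hom(\shm,\shn[1])\simeq\C[s,s^{-1}]/\C[s],\qquad
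\Hom(\DR\shm,\DR\shn[1])\simeq\sho(\C^*)/\sho(\C).
\]
In particular, $\DR$ is not full on $\Db_\rhol(\DXS)$.
\end{proposition}

\begin{proof}
The fibers of both modules are Dirac modules. We have $\shn=\bigoplus_{k\geq0}\sho_Se_k$ on $\{x=s\}$, where $e_k$ is the class of $\partial_x^k$ and $xe_k=se_k-ke_{k-1}$. Thus $x$ is injective on $\shn$, and $e_k\mapsto k!\,s^{-k-1}$ identifies $\shn/x\shn$ with $\sho_S[1/s]/\sho_S$. On the other hand, $\DR\shm$ and $\DR\shn$ are the restrictions of $\pOS$ to the lines $\{x=0\}$ and $\{x=s\}$, extended by zero. Hence $\Rhom_{\pOS}(\DR\shm,\DR\shn)=R\Gamma_{\{0\}}\sho_S$. The class of $e^{1/s}$ is not killed by any power of $s$, so it is not in the image of $\DR$.
\end{proof}

\section{Equisingular stratifications and extension of local systems}\label{sec:4}

In this section, $\Sigma$ is an equisingular relative stratification.

\subsection{Microlocal consequences of equisingularity}
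We denote by $\Phi_f$ the vanishing cycle functor. By a theorem of Massey \cite[Th.\,3.4 \& Cor.\,4.15]{Ma}, for a $\C$-constructible complex $F$ and a holomorphic function $f$ on a manifold,
\begin{equation}\label{eq:massey}
df(x)\in\MS(F)\iff x\in\Supp\Phi_{f-f(x)}F.
\end{equation}
Let $F$ be $\C$-constructible on $U\times V$, where $V$ is open in an affine space, and let $\ell$ be a nonconstant affine function on $V$ vanishing at $s$. Up to a shift, the cohomology of $(\Phi_{\ell\circ p}F)_{(x,s)}$ is
\begin{equation}\label{eq:tubes}
H^j(R\Gamma_{\{\re\ell\circ p\geq0\}}F)_{(x,s)}=\varinjlim_BH^j\bigl(R\Gamma_{\{\re\ell\geq0\}}Rp_*(\C_B\otimes F)\bigr)_s,
\end{equation}
where $B$ runs through the closed balls centered at $x$. It vanishes if, for all small $B$, the complex $Rp_*(\C_B\otimes F)$ has constant cohomology near $s$.

\begin{lemma}\label{lem:nonchar}\mbox{}
\begin{enumerate}
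\item The set $\Lambda_\Sigma$ is closed.
\item Let $S'\to S$ be a morphism from a manifold, and let $F$ be a bounded complex with $\Sigma$-constructible cohomology on an open subset of $X_{S'}$. Then $\MS(F)$ contains no nonzero covector of $p^*T^*S'$, and its image in $T^*(X_{S'}/S')$ lies in the pullback of $\Lambda_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (2) implies the second one. Indeed, the fibers are then non-characteristic, so the image of $\MS(F)$ above $s$ is equal to $\MS(F_s)$, by \cite[Th.\,4.7]{Ka03} and the absolute correspondence. In view of \eqref{eq:massey}, (2) thus holds if $S'$ is a disc.

The relative conormal bundle of $Z_d$ is a difference of closed analytic sets. Any point of its closure is therefore $\lambda(0)$ for a holomorphic arc $\lambda:\Delta\to T^*(X/S)$ which lies in this bundle for $t\neq0$. Make the induced base change $\Delta\to S$, and let $F$ be the pullback of $\C_{Z_d}$. The projection of $\MS(F)$ to $T^*(X_\Delta/\Delta)$ is finite, so its image is closed. This image contains the relative conormal bundle of $Z_d$, hence $\lambda(0)$. Thus $\lambda(0)\in\Lambda_\Sigma$, which proves (1).

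For the general case of (2), fix $(x,s)\in X_{S'}$ and a small ball $B$ centered at $x$. By (1), there is a polydisc $V\ni s$ such that $\partial B$ is transverse to the strata of all the fibers above $V$. Let $\Delta\subset V$ be a disc parallel to a coordinate axis. By the case of a disc and \cite[Prop.\,5.4.14]{KS}, the microsupport of $\C_B\otimes F_{|X_\Delta}$ contains no nonzero covector of $p^*T^*\Delta$. By proper base change and \cite[Prop.\,5.4.4]{KS}, the cohomology of $Rp_*(\C_B\otimes F)$ is constant on $\Delta$. Since this holds for all such discs, it is constant on $V$ (apply \cite[Prop.\,2.7.8]{KS} to one variable after the other). We conclude by \eqref{eq:tubes} and \eqref{eq:massey}.
\end{proof}

\subsection{A Lefschetz lemma}
A continuous map is \emph{$1$-connected} if it is bijective on $\pi_0$ and surjective on fundamental groups. We use Setting \ref{set:local} and fix $Z=Z_d$. The point $o$ need not lie on $Z$.

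\begin{lemma}\label{lem:lefschetz}
There exist arbitrarily small neighborhoods $U\times V$ of $o$ in $X$, together with a compact manifold with boundary $C$ and a continuous map $\theta:C\times V\to Z\cap(U\times V)$ over $V$, such that $\theta_s:C\to Z_s:=Z\cap(U\times\{s\})$ is $1$-connected for every $s\in V$.
\end{lemma}

\begin{proof}
If $d=0$, then $Z$ is closed and \'etale over $S_\red$, and the assertion is clear. Let $d\geq1$. Choose linear coordinates $(x_1,y,x'')\in\C\times\C^{d-1}\times\C^{n-d}$ and a polydisc $U=\Delta\times U'\times U''$ such that $q=(x_1,y,s):\Sigma_d\to\Delta\times U'\times V$ is finite. The union of $\Sigma_{d-1}$ and of the ramification locus of $q_{|Z}$ is analytic, with fibers of dimension $<d$ over $V$. After a linear change of $(x_1,y)$ and shrinking, its image is contained in $\{g=0\}$, where $g$ is a monic polynomial in $x_1$ with roots in $\{|x_1|<r\}\Subset\Delta$. Outside $\{g=0\}$, the map $q$ is a covering. We set $b=(y,s)$ and $C_{a,s}=Z\cap b^{-1}(a,s)$ for $(a,s)\in U'\times V$.

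\subsubsection*{Step 1: General curves in a fixed fiber}
For each $s$, and for $a$ in a dense subset of $U'$ depending on $s$, the curve $C_{a,s}$ is smooth and its inclusion in $Z_s$ is $1$-connected. Smoothness follows from Sard's theorem, and the rest is Zariski's classical argument. Namely, the complement $\Omega$ of $\{g(\cdot,s)=0\}$ in $\Delta\times U'$ is a fiber bundle over a dense Zariski open subset of $U'$. This bundle has the section $x_1=r$, which extends to the contractible space $U'$. So the inclusion of a fiber in $\Omega$ is $1$-connected, and this property passes to the covering $q^{-1}(\Omega)$. Finally, $q^{-1}(\Omega)\subset Z_s$ and $q^{-1}(\Omega)\cap C_{a,s}\subset C_{a,s}$ are complements of nowhere dense analytic subsets in manifolds, so these two inclusions are $1$-connected.

\subsubsection*{Step 2: Variation of the curves}
Let $a_o\in U'$ be a regular value of $y$ on all the strata of $U\times\{s_o\}$. The set $\Sigma_d\cap b^{-1}(a_o,s_o)$ consists of the smooth curve $C_{a_o,s_o}$ and of finitely many points $z_i\in\Sigma_{d-1}$. Choose small disjoint closed balls $B_i\subset\{|x_1|<r\}$ centered at the $z_i$, in the variables $(x_1,x'')$. Let $C'_{a,s}$ be the part of $C_{a,s}\cap\{|x_1|\leq r\}$ outside the interiors of the $B_i$. Near the compact set $C'_{a_o,s_o}$ the morphism $b_{|Z}$ is smooth, and the boundary is cut out transversally. Hence, for $(a,s)$ near $(a_o,s_o)$, the compact surfaces $C'_{a,s}$ form a topologically trivial family.

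We claim that $H^*_c(C_{a,s}\cap B_i;\C)=0$ for $(a,s)$ near $(a_o,s_o)$. Pull everything back to a resolution of singularities $S'\to V_\red$, let $F$ be the pullback of $\C_Z$, and let $s'\in S'$ lie above $s_o$. Suppose that $\eta\,dy+\sigma$, with $\sigma\in p^*T^*S'$, belongs to $\MS(F)$ at a point of $b^{-1}(a_o,s')$. The second assertion of Lemma \ref{lem:nonchar}(2) and the choice of $a_o$ give $\eta=0$. The first assertion then gives $\sigma=0$. Near $\partial B_i$, the sheaf $F$ is the constant sheaf on a closed submanifold, on which $b$ and the distance to $z_i$ together form a submersion. Therefore the microsupport of $Rb_*(\C_{B_i}\otimes F)$ lies in the zero section at $(a_o,s')$, and the cohomology of this complex is constant near that point. Its stalk there is the stalk of $\C_Z$ at $z_i$, which is zero. The claim follows by properness of $S'\to V$.

Assume moreover that $C_{a,s}$ is smooth. By Poincar\'e duality, the claim means that the inclusion of the boundary in the oriented surface $C_{a,s}\cap B_i$ is a homology equivalence with complex coefficients. Each component of this surface then has one boundary circle and first Betti number one, so it is a half-open annulus. The same holds for the components of $C_{a,s}\cap\{|x_1|\geq r\}$, which cover an annulus. Thus $C'_{a,s}$ is a deformation retract of $C_{a,s}$.

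\subsubsection*{Step 3: Conclusion}
Shrink $V$, set $C=C'_{a_o,s_o}$, and let $\theta_s$ be given by the trivialization $C\simeq C'_{a_o,s}\subset Z_s$. For a given $s$, choose $a$ near $a_o$ as in Step 1. Then $\theta_s$ is homotopic to the composition $C\simeq C'_{a,s}\subset C_{a,s}\subset Z_s$, which is $1$-connected.
\end{proof}

\subsection{Separating the monodromy from the singularities}
Let
\[
\gamma:Y\longrightarrow Y\times P,\qquad(x,s)\longmapsto((x,s),s)
\]
be the graph of $p$. We regard $Y\times P$ as a product family over its last factor, so that $\gamma$ is a morphism over $P$. For a reduced closed subspace $T\subset S$ we set $Z_T=Z\cap p^{-1}(T)$. A coherent $S$-local system $L$ on $Z$ is \emph{liftable} if, after shrinking $U$ and $P$, it is of the form $\gamma^{-1}\wt L$, where $\wt L$ is a coherent $T$-local system on $Z_T\times T$ for some such $T$. Extensions by zero along closed embeddings are understood.

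\begin{proposition}\label{prop:lift}
After shrinking $U$ and $P$, every coherent $S$-local system $L$ on $Z$ has a finite filtration by coherent $S$-local systems with liftable graded pieces.
\end{proposition}

\begin{proof}
Take $X=U\times V$ and $\theta$ as in Lemma \ref{lem:lefschetz}. Since $Z$ is locally a product over $V$, a path in a fiber extends to a continuous family of paths in the nearby fibers, with freely moving endpoints. It follows that $Z$ is a disjoint union of open sets indexed by $\pi_0(C)$, and we may assume that $C$, hence each $Z_s$, is connected. A base point of $C$ gives a continuous section $\sigma:V\to Z$. The sheaf $G=\sigma^{-1}L$ is $\sho_V$-coherent, and $\Gamma=\pi_1(C)$ acts on it by parallel transport along the fibers. As $\Gamma$ surjects onto each $\pi_1(Z_s)$, every $\Gamma$-stable coherent subsheaf of $G$ comes from a coherent $S$-local subsystem of $L$.

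If $\fp$ is maximal among the associated primes of $G_{s_o}$, the subsheaf killed by $\fp$ is nonzero, $\Gamma$-stable, and torsion-free over $\sho_S/\fp$ near $s_o$. By Noetherian induction, we may thus assume that $G$ is a torsion-free $\sho_T$-module, with $T$ reduced and irreducible.

Let $H$ be the image of $\Gamma$ in $\Aut(G)$. An endomorphism of $G$ which vanishes on one stalk is zero, so $H$ embeds in $\Aut(G_s)$ for each $s\in T$. Its image there is the full monodromy group of $L_{|Z_s}$. For $z\in Z_s$, consider the isomorphisms $G_s\to L_z$ given by parallel transport along the paths from $\sigma(s)$ to $z$ in $Z_s$. The group $H$ acts simply transitively on them. Since paths move to nearby fibers, they are the stalks of a subsheaf $\mathcal P$ of the sheaf of isomorphisms from $p^{-1}G$ to $L$ on~$Z_T$. Hence $\mathcal P$ is a torsor under the discrete group $H$, and $L=\mathcal P\times^Hp^{-1}G$. The sheaf $\wt L=\mathrm{pr}_1^{-1}\mathcal P\times^H\mathrm{pr}_2^{-1}G$ on $Z_T\times T$ satisfies $\gamma^{-1}\wt L\simeq L$.
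\end{proof}

\subsection{Restriction to the graph}
Let $\mathsf A$ be the triangulated category of germs at $o$ of objects of $\Db_\rhol(\DYP)$ with characteristic variety in $\Lambda_\Sigma$. It is stable by duality. The cohomology modules of its objects are killed by a power of $\shi_S$.

We say that a regular holonomic complex on a product of two manifolds, the second one being the base, has \emph{fixed singularities} if its characteristic variety lies in the product of a closed conic analytic Lagrangian with the base. We use the following results of \cite{FMS2}.
\begin{itemize}
\item Regular holonomic complexes with fixed singularities are stable by inverse image in either factor, and by tensor product \cite[Th.\,1, Prop.\,3.10 \& 4.34]{FMS2}.
\item The functor $\Sol$ is an anti-equivalence from their category to that of bounded complexes whose cohomology sheaves restrict to coherent relative local systems along the strata of some complex stratification of the first factor \cite[Th.\,2]{FMS2}.
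\end{itemize}

\begin{definition}
A complex $\wt\shm\in\Db_\rhol(\shd_{Y\times P/P})$ with fixed singularities is \emph{admissible} if there is a closed analytic subset $T\subset S$ such that $\wt\shm$ is supported on $Y\times T$, and such that each $\Sol Li_t^*\wt\shm$ is supported on $X_T\subset Y$ and has $\Sigma$-constructible cohomology there.
\end{definition}

\begin{proposition}\label{prop:graph}
If $\wt\shm$ is admissible, its inverse image $\shm=\Dgam^*\wt\shm$ belongs to $\mathsf A$, and $\Sol\shm\simeq\gamma^{-1}\Sol\wt\shm$.
\end{proposition}

\begin{proof}\mbox{}
\subsubsection*{Step 1: Coherence after a resolution of the base}
Let $\pi:S'\to T\subset P$ be a resolution of singularities. Set $Y'=U\times S'$, let $\gamma':Y'\to Y'\times S'$ be the graph of the projection, and let $\wt\shm'$ be the inverse image of $\wt\shm$ on $Y'\times S'$. It is regular holonomic with fixed singularities, and $L\pi^*\shm=\Dgam^{\prime*}\wt\shm'$. In the absolute regular case $\Sol$ commutes with inverse images, so each $\Sol Li_t^*\wt\shm'$ has $\Sigma$-constructible cohomology on $Y'=X_{S'}$.

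Let $\Lambda'\subset T^*Y'$ be the union of the microsupports of these complexes. It is a union of irreducible components of a fixed Lagrangian variety, so it is closed, and $\Char\wt\shm'\subset\Lambda'\times S'$ by Lemma \ref{lem:morse}(3). The relative conormal bundle of the graph is $p^*T^*S'$. By Lemma \ref{lem:nonchar}(2), $\gamma'$ is therefore non-characteristic for $\wt\shm'$, and $L\pi^*\shm$ is coherent with characteristic variety in the pullback of $\Lambda_\Sigma$.

\subsubsection*{Step 2: Descent}
The cohomology sheaves of $\shm$ are locally increasing unions of coherent $\sho_Y$-modules, so those of $L\pi^*\shm$ are good near the fibers of $\pi$ \cite[Prop.\,2.11 \& Lem.\,2.13]{FMS2}. By the direct image theorem, the projection formula and flat base change,
\[
R\pi_*L\pi^*\shm\simeq\shm\otimes^L_{\sho_P}R\pi_*\sho_{S'}
\]
is coherent with characteristic variety in $\Lambda_\Sigma$.

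The perfect complexes $E$ over $\sho_{P,s_o}$ such that $\shm\otimes^LE$ has these two properties near $o$ form a thick subcategory. By the Hopkins-Neeman theorem \cite[\S1]{Ne}, a thick subcategory of perfect complexes over a Noetherian ring which contains a complex $E$ contains every perfect complex supported in $\Supp E$. Since $R\pi_*\sho_{S'}$ has support $T$, our subcategory contains the Koszul complex $K(h)$ of any finite system $h=(h_i)$ of equations of the set $T$. After replacing the $h_i$ with suitable powers, they act as zero on the germ of $\wt\shm$ in the derived category, hence on $\shm$. Then $\shm$ is a direct summand of $\shm\otimes K(h)$. So $\shm$ is coherent and $\Char\shm\subset\Lambda_\Sigma$.

\subsubsection*{Step 3: Regularity and solutions}
The complex $Li_s^*\shm$ is the inverse image of $Li_s^*\wt\shm$ by $U\times\{s\}\hookrightarrow Y$. Hence it is regular, and the derived fibers of the natural morphism $\gamma^{-1}\Sol\wt\shm\to\Sol\shm$ are isomorphisms by the absolute theory. Both sides have finite stalks, so this morphism is an isomorphism.
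\end{proof}

\begin{corollary}\label{cor:ML}
Let $L$ be a liftable local system on $Z_d$, and let $j:Z_d\hookrightarrow X$ be the inclusion. There is an admissible $\wt\shm$ such that the object $\shm_L:=\bD(\Dgam^*\wt\shm)[d-n]$ of $\mathsf A$ has the following properties.
\begin{enumerate}
\item $\DR\shm_L\simeq j_!L[d]$ in $\Db(\pOP)$.
\item $\shh^k\shm_L$ is zero for $k>0$, and is supported on $\Sigma_{d-1}$ for $k<0$.
\item $\shh^0\shm_L$ is a $\DXS$-module supported on $\Sigma_d$, and $(\DR\shh^0\shm_L)_{|Z_d}\simeq L[d]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $L=\gamma^{-1}\wt L$. By \cite[Th.\,2]{FMS2}, the extension by zero of $\wt L$ to $Y\times P$ is $\Sol\wt\shm$ for some regular holonomic $\wt\shm$ with fixed singularities. Since $\Sol$ is faithful and $\sho(P)$-linear, the equations of $T$ act as zero on $\wt\shm$. Thus $\wt\shm$ is admissible, and $\shi_T\supset\shi_S$ kills the cohomology of $\shm_L$. Proposition \ref{prop:graph} gives (1). On each fiber, $j_!L[d]$ lies in perverse degrees $\leq0$ and is perverse outside $\Sigma_{d-1}$. So (2) and (3) follow from Corollary \ref{cor:exact}.
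\end{proof}

\section{Proof of Theorem \ref{th:RH}}\label{sec:5}

The implications $\eqref{c}\Rightarrow\eqref{b}\Rightarrow\eqref{d}$ are clear, and \eqref{a} is stable by base change. It remains to prove $\eqref{a}\Rightarrow\eqref{b}$ and $\eqref{d}\Rightarrow\eqref{a}$.

\subsection{A criterion for the comparison morphism}
No stratification is involved in the next statement.

\begin{proposition}\label{prop:criterion}
Let $S=P$ be a manifold and let $\shm,\shn\in\Db_\rhol(\DYP)$. If $\bD\shm\otimes^L_{\sho_Y}\shn$ is holonomic, then $\kappa_{\shm,\shn}$ is an isomorphism.
\end{proposition}

\begin{proof}
Set $\bD'F=\Rhom_{\pOP}(F,\pOP)$. We first show that $\bD'F$ has finite stalks if $F$ is the de~Rham complex of a holonomic complex. By Poincar\'e-Verdier duality along the fibers, the cohomology of the stalk of $\bD'F[2n]$ at $(x,s)$ is the direct limit, over the open balls $B$ centered at~$x$, of that of
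\[
\Rhom_{\sho_P}\bigl(Rp_*(\C_B\otimes F),\sho_P\bigr)_s.
\]
For small $B$, the complex $Rp_*(\C_B\otimes F)$ is coherent near $s$ by (M4), and its stalk $R\Gamma_c(B;F_s)$ does not depend on $B$. The assertion follows.

By Lemma \ref{lem:fiber}(2), $\kappa_{\bD\shn,\sho_Y}$ is thus an isomorphism, that is, $\DR\shn\simeq\bD'(\Sol\shn)[n]$. Set $\she=\bD\shm\otimes^L_{\sho_Y}\shn$. The natural morphism $\Sol\bD\shm\otimes^L_{\pOP}\Sol\shn\to\Sol\she$ is an isomorphism on the derived fibers by regularity, and both sides have finite stalks, so it is an isomorphism. The target of $\kappa_{\shm,\shn}$ is therefore
\[
\Rhom_{\pOP}(\Sol\bD\shm,\bD'\Sol\shn)\simeq\bD'\Sol\she,
\]
while its source is $\DR\she[-n]$. Both have finite stalks, and Lemma \ref{lem:fiber}(2) applies again.
\end{proof}

\subsection{First part of the proof: equisingularity is sufficient}
We assume \eqref{a}. Since it passes to open subsets, it is enough to prove the equivalence on $X$.

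\subsubsection*{Step 1: The de~Rham complex is constructible}
Let $\shm\in\Db_{\rhol,\Sigma}(\DXS)$ and $F=\DR\shm$. We show by descending induction on $d$ that the cohomology sheaves of $F_{|Z_d}$ are coherent $S$-local systems. Near a point $o\in Z_d$, choose relative coordinates in which $Z_d=\Sigma_d$ is the product of a linear subspace with $S_\red$. By (M1) and (M2), $F_{|Z_d}$ is locally constant on the fibers. By \cite[Prop.\,2.7.8]{KS}, it is isomorphic near $o$ to $p^{-1}G$, where $G=Rp_*(\C_B\otimes F_{Z_d})$ and $B$ is a small closed ball. Consider the triangle
\[
Rp_*(\C_B\otimes F_{X\moins\Sigma_d})\longrightarrow Rp_*(\C_B\otimes F)\longrightarrow G\xrightarrow{+1}.
\]
By the induction hypothesis, Proposition \ref{prop:lift} and Corollary \ref{cor:ML}(1), the germ of $F_{X\moins\Sigma_d}$ is an iterated extension of de~Rham complexes of objects of $\mathsf A$. For small $B$, the first two terms are thus coherent near $s_o$ by (M4), and so is $G$.

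\subsubsection*{Step 2: The category $\mathsf A$ is stable by tensor product}
We claim that the objects $\shm_L$ generate $\mathsf A$ as a triangulated category. It is enough to treat a module $\shm\in\mathsf A$ supported on $\Sigma_d$, and we argue by induction on $d$. We may replace $S$ with an infinitesimal neighborhood in $P$, which changes neither $\Sigma$ nor $\mathsf A$, and so assume that $\shi_S\shm=0$. By Step 1 and Lemma \ref{lem:morse}(2), we have $(\DR\shm)_{|Z_d}=L[d]$ for a coherent $S$-local system $L$. We make a second induction, on the length of a filtration of $L$ as in Proposition \ref{prop:lift}.

If $L=0$, then $\shm$ is supported on $\Sigma_{d-1}$. Otherwise let $L_1\subset L$ be the first step of the filtration. Adjunction gives a morphism $\DR\shm_{L_1}=j_!L_1[d]\to\DR\shm$. By Corollary \ref{cor:ML}(2) and Proposition~\ref{prop:unique}(1), it factors through $\DR\shh^0\shm_{L_1}$. By Theorem \ref{th:ff}, applied over $P$, this factorization comes from a morphism $\shh^0\shm_{L_1}\to\shm$. By Corollary \ref{cor:exact}, its kernel is supported on $\Sigma_{d-1}$ and the local system attached to its cokernel is $L/L_1$. The negative cohomology of $\shm_{L_1}$ is also supported on $\Sigma_{d-1}$, so the claim follows from the two induction hypotheses.

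By duality, $\mathsf A$ is generated by objects $\Dgam^*\wt\shm$ with $\wt\shm$ admissible. If $\wt\shm_1$ and $\wt\shm_2$ are admissible, with subsets $T_1$ and $T_2$, then $\wt\shm_1\otimes^L\wt\shm_2$ is admissible, with the subset $T_1\cap T_2$. Indeed, it is regular holonomic with fixed singularities, and on the fibers $\Sol$ commutes with tensor products. Since $\Dgam^*$ commutes with tensor products, Proposition \ref{prop:graph} shows that $\mathsf A$ is stable by $\otimes^L_{\sho_Y}$.

\subsubsection*{Step 3: Full faithfulness}
It suffices to prove that $\kappa_{\shm,\shn}$ is an isomorphism at $o$ for modules $\shm,\shn$ in $\Db_{\rhol,\Sigma}(\DXS)$. By Step 2 and Proposition \ref{prop:criterion}, this holds for the comparison morphism computed over $P$. We have to pass from $P$ to $S$.

Fix $\shn$, and let $Q(\shm)$ be the stalk at $o$ of the cone of $\kappa_{\shm,\shn}$, computed over $S$. For a module~$\shm$, it lies in degrees $\geq-n-1$. Suppose that it is not always zero, and let $k$ be the least integer such that $H^kQ(\shm)\neq0$ for some germ of module $\shm$ in $\Db_{\rhol,\Sigma}(\DXS)$. The complex $\shm^+=\sho_S\otimes^L_{\sho_P}\shm$ belongs to $\Db_{\rhol,\Sigma}(\DXS)$ by Lemma \ref{lem:AR}(1), and $\shh^0\shm^+=\shm$. By adjunction, $\kappa_{\shm^+,\shn}$ is the comparison morphism for $\shm$ and $\shn$ over $P$, so $Q(\shm^+)=0$. Hence
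\[
Q(\shm)\simeq Q(\tau^{\leq-1}\shm^+)[-1].
\]
By the choice of $k$, the right-hand side lies in degrees $\geq k+2$, which is a contradiction.

\subsubsection*{Step 4: Local essential surjectivity}
By Step 3, the germs at $o$ which lie in the essential image form a triangulated subcategory. We show by induction on $d$ that it contains the objects of $\Db_\Sigma(\pOS)$ supported on $\Sigma_d$. By truncation, the induction hypothesis and Proposition \ref{prop:lift}, it is enough to treat $j_!L$ for a liftable $L$ on $Z_d$. By Corollary \ref{cor:ML}(3), adjunction gives a morphism $j_!L[d]\to\DR\shh^0\shm_L$ in $\Db(\pOS)$. Its cone belongs to $\Db_\Sigma(\pOS)$ by Step 1 and is supported on $\Sigma_{d-1}$. The induction hypothesis applies to it.

\subsubsection*{Step 5: Gluing}
Let $F\in\Db_\Sigma(\pOS)$, and choose isomorphisms $F\simeq\DR\shm_\alpha$ on the members of an open covering. By Step 3 they determine isomorphisms between the $\shm_\alpha$ on the overlaps, which satisfy the cocycle condition. So the modules $\shh^k\shm_\alpha$ glue to modules $\she^k$ on $X$. Since $F$ is bounded, Corollary \ref{cor:exact} shows that only finitely many of them are nonzero. We argue by induction on their number. Let $k$ be the least index with $\she^k\neq0$. By Step 3, $\Rhom_{\pOS}(\DR\she^k[-k],F)$ has no cohomology in negative degrees. Hence the local morphisms $\DR\she^k[-k]\to F$ glue to a global one. Its cone is locally $\DR\tau^{>k}\shm_\alpha$, so it lies in the essential image by induction, and so does $F$. This proves \eqref{b}.\qed

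\subsection{Second part of the proof: equisingularity is necessary}
We assume \eqref{d}. Let $\delta:(\Delta,0)\to(S,s_o)$ be holomorphic, and let $F$ be a $\Sigma$-constructible sheaf near a point $(x,0)$ of $X_\Delta=U\times\Delta$. If $\delta$ is constant, then $F$ is locally constant along the factor $\Delta$ and has no vanishing cycles. Otherwise, after shrinking, $\delta$ is finite, $\delta^{-1}(s_o)=\{0\}$, and $F$ is defined on $U\times\Delta$. The sheaf
\[
G=(\mathrm{Id}_U\times\delta)_*(F\otimes_\C p^{-1}\sho_\Delta)
\]
belongs to $\Db_\Sigma(\pOS)$. By \eqref{d} and (M4), for each small closed ball $B$ centered at $x$, the complex $Rp_*(\C_B\otimes G)$ is coherent near $s_o$. Its cohomology sheaves are $\delta_*(H^k\otimes_\C\sho_\Delta)$, where $H^k=R^kp_*(\C_B\otimes F)$.

The stalk $H^k_0$ is finite dimensional. Near $0$, there is thus a morphism from the constant sheaf with fiber $H^k_0$ to $H^k$ which is bijective at $0$. The exact and faithful functor $\delta_*(\,\cdot\otimes_\C\sho_\Delta)$ turns it into a morphism of coherent sheaves which is bijective at $s_o$, hence near $s_o$. Therefore $H^k$ is constant near $0$. By \eqref{eq:tubes}, the vanishing cycles of $F$ at $(x,0)$ are zero. This proves \eqref{a} and completes the proof of Theorem \ref{th:RH}.\qed

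\begin{thebibliography}{FMS21}

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BS75]{BS} J.~Brian\c con and J.-P.~Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C.~R. Acad. Sci. Paris S\'er.~A \textbf{280} (1975), 365--367.

\bibitem[DGS11]{DGS} A.~D'Agnolo, S.~Guillermou and P.~Schapira, \emph{Regular holonomic $\shd[[\hbar]]$-modules}, Publ. RIMS \textbf{47} (2011), 221--255.

\bibitem[De70]{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[FM18]{FM} L.~Fiorot and T.~Monteiro Fernandes, \emph{t-structures for relative $\shd$-modules and t-exactness of the de~Rham functor}, J. Algebra \textbf{509} (2018), 419--444.

\bibitem[FMS21]{FMS1} L.~Fiorot, T.~Monteiro Fernandes and C.~Sabbah, \emph{Relative regular Riemann-Hilbert correspondence}, Proc. London Math. Soc. (3) \textbf{122} (2021), 434--457.

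\bibitem[FMS23]{FMS2} L.~Fiorot, T.~Monteiro Fernandes and C.~Sabbah, \emph{Relative regular Riemann-Hilbert correspondence~II}, Compositio Math. \textbf{159} (2023), 1413--1465; arXiv:2203.05444.

\bibitem[Fr67]{Fr} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem[GV24]{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2203.12977.

\bibitem[HS23]{HS} D.~Hansen and P.~Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. \textbf{3} (2023), 631--668.

\bibitem[Ka84]{Ka84} M.~Kashiwara, \emph{The Riemann-Hilbert problem for holonomic systems}, Publ. RIMS \textbf{20} (1984), 319--365.

\bibitem[Ka03]{Ka03} M.~Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monographs 217, Amer. Math. Soc., 2003.

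\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Ma01]{Ma} D.~B.~Massey, \emph{A little microlocal Morse theory}, Math. Ann. \textbf{321} (2001), 275--294; numbering as in arXiv:math/0006185.

\bibitem[Me84]{Me} Z.~Mebkhout, \emph{Une autre \'equivalence de cat\'egories}, Compositio Math. \textbf{51} (1984), 63--88.

\bibitem[MF26]{MF} T.~Monteiro Fernandes, \emph{On the solutions of relative regular holonomic $\shd$-modules}, arXiv:2609.01850.

\bibitem[MS13]{MFS1} T.~Monteiro Fernandes and C.~Sabbah, \emph{On the de~Rham complex of mixed twistor $\shd$-modules}, Internat. Math. Res. Notices (2013), no.~21, 4961--4984.

\bibitem[MS19]{MFS2} T.~Monteiro Fernandes and C.~Sabbah, \emph{Riemann-Hilbert correspondence for mixed twistor $\shd$-modules}, J. Inst. Math. Jussieu \textbf{18} (2019), 629--672.

\bibitem[Ne92]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

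\bibitem[SS94]{ScSc} P.~Schapira and J.-P.~Schneiders, \emph{Elliptic pairs I. Relative finiteness and duality}, Ast\'erisque \textbf{224} (1994), 5--60.

\bibitem[Sch03]{Sch} J.~Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Monografie Matematyczne 63, Birkh\"auser, 2003.

\bibitem[Wu21]{Wu} L.~Wu, \emph{Riemann-Hilbert correspondence for Alexander complexes}, arXiv:2104.06941.

\end{thebibliography}
\end{document}
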